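\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{OCA*}{OCA}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Part}{\mathrm{Part}_\N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\enorm}[1]{\lVert #1\rVert_{e}}
\newcommand{\rs}{{\restriction}}
\newcommand{\eps}{\varepsilon}
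\renewcommand{\phi}{\varphi}

\title{Endomorphisms of the Calkin Algebra via Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vaccaro's theorem that, under the Open Coloring Axiom, every endomorphism of the Calkin algebra $\cQ(H)$ is unitarily equivalent to one induced by a strongly continuous endomorphism of $\cB(H)$. Averaging over a compact group replaces the stabilizer constructions and the Ulam stability theorem used in the earlier proofs. The argument includes a complete proof of Farah's theorem that, under the same axiom, all automorphisms of $\cQ(H)$ are inner.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex Hilbert space $H$ with orthonormal basis $\{\xi_i\}_{i\in\N}$, and let $S$ be the corresponding unilateral shift. We write $\cK(H)\subseteq\cB(H)$ for the compact and the bounded operators, and $q$ for the quotient map onto the Calkin algebra $\cQ(H)=\cB(H)/\cK(H)$. Endomorphisms are $*$-endomorphisms, not necessarily unital.

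The question of Brown, Douglas and Fillmore \cite{bdf} whether $\cQ(H)$ has outer automorphisms cannot be decided in ZFC. Phillips and Weaver \cite{outer} constructed such automorphisms from the Continuum Hypothesis, and Farah \cite{inner} ruled them out using the Open Coloring Axiom, OCA. Vaccaro \cite{vac} then determined all endomorphisms under OCA. The purpose of this note is to give a simpler proof of his results. The first one is a classification.

\begin{theorem}[Vaccaro]\label{class}
Assume OCA. Endomorphisms $\phi_1,\phi_2$ of $\cQ(H)$ are unitarily equivalent exactly when the projections $\phi_1(1),\phi_2(1)$ are unitarily equivalent and the unitaries $\phi_i(q(S))+1-\phi_i(1)$, for $i=1,2$, have the same index. The map $\phi\mapsto-\mathrm{ind}(\phi(q(S)))$ is a bijection from the equivalence classes of unital endomorphisms onto the positive integers, and it takes direct sums to sums and compositions to products.
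\end{theorem}

The second one concerns the \cstar-algebras which embed into $\cQ(H)$.

\begin{theorem}[Vaccaro]\label{closure}
Assume OCA. If $B$ is a unital, infinite-dimensional \cstar-algebra, then no \cstar-tensor product of $\cQ(H)$ and $B$ embeds into $\cQ(H)$. Embeddability into $\cQ(H)$ is preserved neither by tensor products nor by countable inductive limits.
\end{theorem}

Both follow quickly from the main theorem of \cite{vac}. Call an endomorphism $\phi$ of $\cQ(H)$ \emph{trivial} if $\mathrm{Ad}(v)\circ\phi\circ q=q\circ\Phi$ for some unitary $v\in\cQ(H)$ and some strongly continuous endomorphism $\Phi$ of $\cB(H)$.

\begin{theorem}[Vaccaro]\label{main}
Under OCA, every endomorphism of $\cQ(H)$ is trivial.
\end{theorem}

The proof in \cite{vac} builds on the local analysis of \cite{inner} and \cite[\S17]{book}.\footnote{References to \cite{book} are to the first edition. We have not seen the second edition (2026).} That analysis produces measurable lifts on a block-diagonal algebra, makes them continuous and then of product type by means of stabilizers, and corrects them to $*$-homomorphisms by an Ulam stability theorem for matrix algebras. The local lifts are then normalized and glued. We use none of these results. Our proof differs in three places.

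\begin{enumerate}
\item We never improve the regularity of a lift. The unitary group $G$ of a block-diagonal algebra is compact. Approximate Borel lifts on subsets of $G$ of positive measure give an operator $H\to L^2(G,H)$ which intertwines $\phi$ with the regular representation modulo compact operators, and one more average gives a true representation (Lemma \ref{dilation}). This removes stabilizers, lifts of product type and Ulam stability.
\item The coloring which produces the Borel lifts compares inner products of isometries indexed by the branches of a tree. As the tree branches infinitely, a direct diagonalization finds one branch that works for all of $G$ (Lemma \ref{countable}).
\item The local lifts are glued by taking a cluster point and then the limit of a Cauchy sequence (\S\ref{gluing}). This replaces the amalgamation of unitaries and the Ramsey argument in \cite[\S4.1]{vac}.
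\end{enumerate}

Beyond textbook material, such as the Peter--Weyl theorem, the only result we quote is Todorcevic's theorem that OCA implies $\mathfrak b>\aleph_1$.

Several ideas are borrowed. The division into a local and a global problem, and the coloring in \S\ref{gluing}, come from \cite{inner} and \cite{vac}; the uniformization of coherent families by OCA goes back to \cite{parti}. Colorings over tree-like almost disjoint families are due to Veli\v ckovi\'c \cite{veloca}, and Lemma \ref{countable} is a variant of their use in \cite{inner} and \cite[\S17.6]{book}. The proof of Theorem \ref{local} combines Farah's compression by isometries \cite[Lemma 4.1]{inner} with a version of the diagonalization in \cite[Lemma 3.12.3]{analy} and \cite[Lemma 3C]{fremlin}. Dilating into the regular representation is a familiar device in the stability theory of group representations, begun in \cite{kazhdan}; see \cite{gh,dot}. Here it is carried out modulo compact operators, where it has no error term. Passing from representations of unitary groups to $*$-homomorphisms is also a step in the proofs of Ulam stability \cite{inner,aft}, and the averaging in Proposition \ref{normal} proves the case of the Johnson--Parrott theorem \cite{jp} that we need. For recent simplifications of the lifting theorems for Boolean quotients, by other means, see \cite{dfv,biba}.

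After the preliminaries in \S\ref{S2}, we show in \S\ref{S3}, in ZFC, that an endomorphism with approximate measurable lifts has a normal form on every block-diagonal algebra. Section \ref{S4} contains the two applications of OCA and completes the proof of Theorem \ref{main}. Theorems \ref{class} and \ref{closure} are deduced in \S\ref{S5}.

\section{Notation and Preliminaries}\label{S2}

A graph on a topological space $X$ is \emph{open} if its edge relation is an open subset of $X\times X$. A subset of $X$ is a \emph{clique} if any two of its points are adjacent, and \emph{independent} if no two are.

\begin{OCA*}
If an open graph on a separable metrizable space has no uncountable clique, then the space is a countable union of independent sets.
\end{OCA*}

OCA implies $\mathfrak b>\aleph_1$. That is, for any $\aleph_1$ functions from $\N$ to $\N$ there is a single function which eventually dominates each of them \cite[Theorems 3.4 and 8.5]{parti}.

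All Hilbert spaces are separable. For operators between two Hilbert spaces, $\enorm{T}$ is the distance from $T$ to the compact operators, and $T\sim T'$ means that $T-T'$ is compact. The bounded operators are complete for the seminorm $\enorm{\cdot}$. An \emph{essential unitary} is an operator $w$ with $w^*w\sim1$ and $ww^*\sim1$. If the finite-rank projections $R_j$ increase to $1$, then $\enorm{T}=\lim_j\norm{T(1-R_j)}$. On bounded sets the weak, strong and strong$^*$ topologies have the same Borel sets, and this formula shows that $\enorm{\cdot}$ is Borel. Integrals of operators are taken in the weak sense. We write $\cB(H)_1$ for the unit ball of $\cB(H)$.

\begin{lemma}\label{average}
Let $(\Omega,\nu)$ be a Borel probability space and let $T:\Omega\to\cB(H_1,H_2)$ be a bounded Borel map with $\enorm{T(\omega)}\le\delta$ almost everywhere. Define $\widehat T:H_1\to L^2(\Omega,H_2)$ by $(\widehat T\xi)(\omega)=T(\omega)\xi$. Then $\enorm{\widehat T}\le\delta$ and $\enorm{\int T\,d\nu}\le\delta$.
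\end{lemma}

\begin{proof}
We have $\norm{\widehat T(1-R_j)}^2\le\int\norm{T(\omega)(1-R_j)}^2\,d\nu$, and the right-hand side tends to $\int\enorm{T(\omega)}^2\,d\nu$ by dominated convergence. The operator $\int T\,d\nu$ is $\widehat T$ followed by the contraction $f\mapsto\int f\,d\nu$.
\end{proof}

For $A\subseteq\N$ let $P_A$ be the projection onto $\overline{\mathrm{span}}\{\xi_i:i\in A\}$. Let $\Part$ be the set of partitions $E=\{E_l\}_{l\in\N}$ of $\N$ into consecutive finite intervals. When $E$ is fixed we write $H_l=P_{E_l}H$. The block-diagonal algebra $\cD[E]=\prod_l\cB(H_l)$ is the linear span of its unitary group
\[
G[E]=\prod_l\cU(H_l).
\]
We regard $G[E]$ as a compact metrizable group with Haar probability measure. It contains the group $\T^\N$ of diagonal unitaries. The following fact is standard \cite[Lemma 1.2]{inner}.

\begin{lemma}\label{two}
For every $a\in\cB(H)$ there are $E^0,E^1\in\Part$, $a_0\in\cD[E^0]$ and $a_1\in\cD[E^1]$ such that $a\sim a_0+a_1$.
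\end{lemma}

\begin{proof}
Choose $0=k_0<k_1<\dots$ so that, with $Q_n=P_{[k_n,k_{n+1})}$, the finite-rank operators $Q_naP_{[k_{n+2},\infty)}$ and $P_{[k_{n+2},\infty)}aQ_n$ have norm at most $2^{-n}$. The sum of all of them is compact, and $a$ minus this sum equals $a_0+a_1$, where
\[
a_0=\sum_n(Q_{2n}+Q_{2n+1})a(Q_{2n}+Q_{2n+1}),\quad
a_1=\sum_{n\text{ odd}}(Q_naQ_{n+1}+Q_{n+1}aQ_n).\qedhere
\]
\end{proof}

From now until the end of \S\ref{measurable}, $\phi$ is a \emph{unital} endomorphism of $\cQ(H)$. For each $a\in\cB(H)$ we choose $\tilde a\in\cB(H)$ with $q(\tilde a)=\phi(q(a))$. We take $\tilde a$ to be a contraction if $a$ is one, a unitary if $a$ is one, and an isometry if $a$ is an isometry whose range has infinite codimension. The second choice is possible because every unitary in $\cB(H)$ is an exponential. For the third, the partial isometry in the polar decomposition of any lift is again a lift, and has finite-dimensional kernel. Its range has infinite codimension, since $\cQ(H)$ is simple and so $\phi$ is injective. It therefore has a finite-rank perturbation which is an isometry.

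\begin{definition}
An \emph{$\eps$-lift} of $\phi$ on a Borel set $A\subseteq G[E]$ is a Borel map $\theta:A\to\cB(H)_1$ such that $\enorm{\theta(g)-\tilde g}\le\eps$ for all $g\in A$. We call $\phi$ \emph{locally measurable} if, for all $E\in\Part$ and $\eps>0$, it has an $\eps$-lift on a subset of $G[E]$ of positive measure.
\end{definition}

\section{Locally Measurable Endomorphisms}\label{S3}

In this section $\phi$ is locally measurable, and OCA is not used. In the two lemmas we fix $E\in\Part$ and write $G=G[E]$.

\begin{lemma}\label{dilation}
There are a strongly continuous unitary representation $\pi$ of $G$ on a Hilbert space $L$ and an essential unitary $w:H\to L$ such that $\pi(g)\sim w\tilde gw^*$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $\Lambda\le G$ be a countable dense subgroup consisting of finite-rank perturbations of $1$. An $\eps$-lift $\theta$ on $A$ gives one on $\Lambda A$: send $g$ to $\theta(\gamma g)$, where $\gamma$ is the first element of $\Lambda$, in a fixed enumeration, with $\gamma g\in A$. If $A$ has positive measure then $\Lambda A$ is conull, because its indicator function is invariant under a dense subgroup and translation is continuous in $L^1(G)$. So for each $k\ge1$ there is a Borel map $\theta_k:G\to\cB(H)_1$ with $\enorm{\theta_k(g)-\tilde g}\le1/k$ almost everywhere.

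Let $\lambda$ be the left regular representation on $L^2(G,H)$, and define
\[
V_k:H\to L^2(G,H),\qquad(V_k\xi)(g)=\theta_k(g)^*\xi .
\]
Apply Lemma \ref{average} to the functions of $g$ given by $\theta_k(g)^*-\theta_j(g)^*$, by $\theta_k(g)\theta_k(g)^*-1$, and, for fixed $h\in G$, by $\theta_k(h^{-1}g)^*-\theta_k(g)^*\tilde h$. We get
\[
\enorm{V_k-V_j}\le\tfrac1k+\tfrac1j,\qquad
\enorm{V_k^*V_k-1}\le\tfrac2k,\qquad
\enorm{\lambda(h)V_k-V_k\tilde h}\le\tfrac2k .
\]
Hence the $V_k$ converge in $\enorm{\cdot}$ to an operator $V$ such that $V^*V\sim1$ and $\lambda(h)V\sim V\tilde h$ for every $h\in G$.

In particular $\lambda(h)VV^*\lambda(h)^*\sim VV^*$ for every $h$. By Lemma \ref{average}, the self-adjoint operator
\[
B=\int_G\lambda(h)VV^*\lambda(h)^*\,dh
\]
satisfies $B\sim VV^*$, so it is a projection modulo compact operators. It also commutes with $\lambda$. Its spectral projection $P$ for $[1/2,\infty)$ therefore commutes with $\lambda$ and satisfies $P\sim VV^*$. Let $L$ be the range of $P$, let $\pi$ be the restriction of $\lambda$ to $L$, and let $w=PV$.
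\end{proof}

Next we use the linearity of $\phi$ to identify $\pi$.

\begin{lemma}\label{linear}
There are integers $m_l\ge0$ and an essential unitary $w:H\to\bigoplus_lH_l\otimes\C^{m_l}$ such that $w\tilde aw^*\sim\bigoplus_la_l\otimes1_{m_l}$ for all $a=(a_l)_l\in\cD[E]$.
\end{lemma}

\begin{proof}
Take $\pi$ and $w$ from Lemma \ref{dilation}. By the Peter--Weyl theorem, $\pi$ is a direct sum of finite-dimensional irreducible representations. Diagonalizing $\T^\N$ in each summand, we obtain an orthonormal basis $\{\eta_j\}_{j\in\N}$ of $L$ and finitely supported functions $n_j:\N\to\mathbb Z$ with
\[
\pi(t)\eta_j=\Big(\prod_it_i^{n_j(i)}\Big)\eta_j\qquad(t\in\T^\N).
\]
Fix $A\subseteq\N$, and put $n_j(A)=\sum_{i\in A}n_j(i)$ and $\beta_j=\langle w\tilde P_Aw^*\eta_j,\eta_j\rangle$. For $z\in\T$ we have $\pi(1+(z-1)P_A)\sim1+(z-1)w\tilde P_Aw^*$, and so
\[
z^{n_j(A)}-1-(z-1)\beta_j\to0\qquad(j\to\infty).
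\]
By dominated convergence this also holds in $L^2(\T)$. Comparing Fourier coefficients, we see that $n_j(A)\in\{0,1\}$ for all large $j$, and that $n_j(A)-\beta_j\to0$. In particular $n_j(\N)=1$ for all large $j$, and each $i\in\N$ lies in the support of only finitely many $n_j$.

Suppose that infinitely many $n_j$ take a negative value. Then infinitely many of these have pairwise disjoint supports. Form $A$ by choosing from each of those supports one point where the value is negative. Then $n_j(A)<0$ infinitely often, a contradiction. Thus, for all large $j$, the function $n_j$ is the indicator of a single point.

Discard the finitely many irreducible summands which contain an exceptional $\eta_j$, and compress $w$ accordingly. It remains an essential unitary. The character of any remaining summand has the form $t\mapsto\sum_id_it_i$ on $\T^\N$. Conjugation by permutation matrices shows that $d_i$ is constant on each $E_l$. Every element of $G$ is conjugate to a diagonal one, so this character is a sum of characters of the representations $g\mapsto g_l$. By irreducibility the summand is one of these representations. Each $l$ occurs a finite number $m_l$ of times, since each $i$ lies in only finitely many supports. This proves the formula for $a\in G$, and $G$ spans $\cD[E]$.
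\end{proof}

We identify $u=(u_i)_i\in\cU(\C^m)^\N$ with the unitary $\sum_iP_{\{i\}}\otimes u_i$ on $H\otimes\C^m$.

\begin{proposition}\label{normal}
There are $m\ge1$, an essential unitary $w:H\to H\otimes\C^m$, and unitaries $u^E\in\cU(\C^m)^\N$ for $E\in\Part$, such that
\begin{equation}\label{eq:normal}
w\tilde aw^*\sim u^E(a\otimes1_m)(u^E)^*\qquad(a\in\cD[E]).
\end{equation}
\end{proposition}

\begin{proof}
For each $E$, Lemma \ref{linear} gives an essential unitary $w_E$ and a representation $\rho_E(a)=\bigoplus_la_l\otimes1_{m_l}$. Write the underlying space as $\bigoplus_i\C^{d_E(i)}$, where $d_E(i)=m_l$ for $i\in E_l$, so that $\rho_E(t)=\bigoplus_it_i$ for $t\in\T^\N$.

Given $E$ and $F$, the essential unitary $y=w_Fw_E^*$ satisfies $\rho_F(t)y\rho_E(t)^*\sim y$ for all $t\in\T^\N$. Averaging over $t$ and using Lemma \ref{average}, we find that $y$ is a compact perturbation of an exact intertwiner. That is,
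\[
w_Fw_E^*\sim\bigoplus_iy_i,\qquad y_i:\C^{d_E(i)}\to\C^{d_F(i)}.
\]
As $y$ is an essential unitary, $\norm{y_i^*y_i-1}$ and $\norm{y_iy_i^*-1}$ tend to $0$. Hence $d_E(i)=d_F(i)$ for all large $i$, and the distance from $y_i$ to the unitary group tends to $0$.

Apply this to a partition containing all pairs $\{2k,2k+1\}$ and one containing all pairs $\{2k+1,2k+2\}$. It follows that all the $d_E$ are eventually equal to one constant $m$, and $m\ge1$ because $H$ is infinite-dimensional. Changing finitely many $m_l$ affects only a finite-dimensional summand, so we may assume that $\rho_E(a)=a\otimes1_m$ for every $E$. Now fix $F$ and put $w=w_F$. By the previous paragraph, $ww_E^*\sim u^E$ for some $u^E\in\cU(\C^m)^\N$, and \eqref{eq:normal} follows.
\end{proof}

\section{All Endomorphisms are Trivial}\label{S4}

We first glue the unitaries $u^E$, and then show that the hypothesis of \S\ref{S3} always holds. Each of these steps uses one open graph.

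\subsection{Locally measurable endomorphisms are trivial}\label{gluing}

\begin{theorem}\label{global}
Assume OCA, and let $\phi$ be unital and locally measurable. There are $m\ge1$ and an essential unitary $W:H\to H\otimes\C^m$ such that $W\tilde aW^*\sim a\otimes1_m$ for all $a\in\cB(H)$.
\end{theorem}

\begin{proof}
Take $m$, $w$ and $u^E$ from Proposition \ref{normal}. A \emph{pair} will mean $(i,j)\in\N^2$ with $i\le j$. Let $\Gamma_E$ be the set of pairs whose entries lie in one interval of $E$. A sequence of pairs $(i_k,j_k)$ is \emph{sparse} if $j_k<i_{k+1}$ for all $k$. Every sparse sequence is contained in some $\Gamma_E$, and every infinite subset of any $\Gamma_E$ contains a sparse sequence. For $u\in\cU(\C^m)^\N$ let
\[
c_u(i,j)=u_iu_j^*,
\]
and write $c_E$ for $c_{u^E}$. Limits over a set of pairs are taken along its cofinite filter. For all $E$ and $F$,
\begin{equation}\label{eq:coherent}
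\norm{c_E(p)-c_F(p)}\to0\quad\text{on }\Gamma_E\cap\Gamma_F .
\end{equation}
Indeed, let $(i_k,j_k)$ be a sparse sequence in $\Gamma_E\cap\Gamma_F$, and let $e_{ij}$ be the matrix units. Then $a=\sum_ke_{i_kj_k}$ lies in $\cD[E]\cap\cD[F]$, so $\sum_ke_{i_kj_k}\otimes(c_E-c_F)(i_k,j_k)$ is compact by \eqref{eq:normal}.

Fix $\eps>0$. Join $E$ to $F$ if $\norm{c_E(p)-c_F(p)}>\eps$ for some $p\in\Gamma_E\cap\Gamma_F$. This graph is open when $\Part$ is topologized by the injection $E\mapsto(\Gamma_E,u^E)$ into $2^{\N\times\N}\times\cU(\C^m)^\N$.

\begin{claim}
There is no uncountable clique.
\end{claim}

\begin{proof}
Let $\cH\subseteq\Part$ have size $\aleph_1$. Since $\mathfrak b>\aleph_1$, there is $f:\N\to\N$ such that, for each $E\in\cH$, all but finitely many $(i,j)\in\Gamma_E$ satisfy $j\le f(i)$. Choose $0=k_0<k_1<\dots$ with $f(i)<k_{n+1}$ whenever $i<k_n$. Let $F^0$ and $F^1$ be the partitions which contain the intervals $[k_n,k_{n+2})$ for even $n$ and for odd $n$, respectively. Every pair with $j\le f(i)$ lies in $\Gamma_{F^0}\cup\Gamma_{F^1}$.

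Let $c$ be $c_{F^0}$ on $\Gamma_{F^0}$ and $c_{F^1}$ elsewhere. For $E\in\cH$, let $r_E$ be $c_E-c$ on $\Gamma_E$ and $0$ elsewhere. By \eqref{eq:coherent}, $r_E$ belongs to the separable space $c_0(\N^2,M_m(\C))$. So $\norm{r_E-r_F}\le\eps$ for two distinct $E,F\in\cH$, and these are not adjacent.
\end{proof}

\begin{claim}\label{approx}
There is $v^\eps\in\cU(\C^m)^\N$ such that, for every $F\in\Part$,
\[
\limsup_{p\in\Gamma_F}\norm{c_F(p)-c_{v^\eps}(p)}\le\eps .
\]
\end{claim}

\begin{proof}
By OCA, $\Part$ is a union of independent sets $\cE_n$. Call $\cE\subseteq\Part$ \emph{large} if every sparse sequence has infinitely many terms in $\Gamma_E$ for some $E\in\cE$. Some $\cE_n$ is large. Otherwise, choose a counterexample for each $n$, and form one sparse sequence with infinitely many terms from each of them. A partition $E$ such that $\Gamma_E$ contains this sequence belongs to no $\cE_n$.

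Fix a large independent set $\cE$. There is $l$ such that for every $k\ge l$ we have $(l,k)\in\Gamma_{E^k}$ for some $E^k\in\cE$, since otherwise some sparse sequence would miss $\Gamma_E$ for all $E\in\cE$. Let $v^\eps$ be a cluster point of the sequence $(u^{E^k})_k$ in the compact space $\cU(\C^m)^\N$. If $E\in\cE$ and $(i,j)\in\Gamma_E$ with $i\ge l$, then $(i,j)\in\Gamma_{E^k}$ for all $k\ge j$. By independence, $\norm{c_E(i,j)-c_{v^\eps}(i,j)}\le\eps$.

If the claim failed for $F$, then $\norm{c_F-c_{v^\eps}}$ would exceed some $\eps'>\eps$ along a sparse sequence in $\Gamma_F$. Infinitely many of its terms lie in $\Gamma_E$ for some $E\in\cE$, and this contradicts \eqref{eq:coherent}.
\end{proof}

Now let $\eps$ vary, and fix a nonprincipal ultrafilter $\omega$ on $\N$. Multiplying all entries of $v^\eps$ on the right by one unitary does not change $c_{v^\eps}$, so we may assume that $\lim_{j\to\omega}v^\eps_j=1$. Then $v^\eps_i=\lim_{j\to\omega}c_{v^\eps}(i,j)$, and we obtain
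\[
\enorm{v^\eps-v^\delta}=\limsup_i\norm{v^\eps_i-v^\delta_i}\le\eps+\delta .
\]
Indeed, otherwise $\norm{c_{v^\eps}-c_{v^\delta}}$ would exceed some constant larger than $\eps+\delta$ along a sparse sequence. That sequence lies in some $\Gamma_F$, contrary to Claim \ref{approx}. Hence, as $\eps\to0$, the $v^\eps$ converge in $\enorm{\cdot}$ to an essential unitary $v$.

Fix $F\in\Part$. Let $j(i)$ be the last point of the interval of $F$ containing $i$, and put $z_i=(u^F_{j(i)})^*v^\eps_{j(i)}$. The unitary $z$ commutes with $\cD[F]\otimes1_m$, and
\[
\norm{u^F_iz_i-v^\eps_i}=\norm{c_F(i,j(i))-c_{v^\eps}(i,j(i))}.
\]
So $\enorm{u^Fz-v^\eps}\le\eps$. By \eqref{eq:normal}, every $a\in\cD[F]$ satisfies
\[
\enorm{w\tilde aw^*-v^\eps(a\otimes1_m)(v^\eps)^*}\le2\eps\norm{a}.
\]
Letting $\eps\to0$, we see that $W=v^*w$ is as required on every $\cD[F]$. By Lemma \ref{two}, it is as required on $\cB(H)$.
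\end{proof}

\subsection{All endomorphisms are locally measurable}\label{measurable}

We first approximate $\phi$ by countably many Borel maps, and then reduce their number to one.

\begin{lemma}\label{countable}
Assume OCA. Let $E\in\Part$, $G=G[E]$ and $\eps>0$. There are Borel maps $\theta_n:G\to\cB(H)_1$, for $n\in\N$, such that every $g\in G$ satisfies $\norm{\theta_n(g)-\tilde g}\le4\eps$ for some $n$.
\end{lemma}

\begin{proof}
For each finite sequence $s$ of natural numbers, let $K_s$ be a copy of $H_{|s|}$, where $|s|$ is the length of $s$. Identify $\bigoplus_sK_s$ with $H$ by a fixed unitary. For $x\in\N^\N$, let $V_x\in\cB(H)$ be the isometry which maps each $H_l$ identically onto $K_{x\rs l}$. By our conventions $\tilde V_x$ is an isometry, and $\tilde g$ is a unitary for $g\in G$. Put
\[
\Delta(x,y)=\min\{l:x(l)\ne y(l)\},\qquad d_l(g,h)=\max_{i\le l}\norm{g_i-h_i}.
\]
Join $(x,g)$ to $(y,h)$ in $X=\N^\N\times G$ if the following two conditions hold.
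\begin{enumerate}
\item[(a)] $x\ne y$, and $d_l(g,h)<2^{-l}$ for $l=\Delta(x,y)$.
\item[(b)] $\norm{(\tilde V_x\tilde g)^*(\tilde V_y\tilde h)-\tilde V_x^*\tilde V_y}>\eps$.
\end{enumerate}
This relation is symmetric. Topologize $X$ by the injection $(x,g)\mapsto(x,g,\tilde V_x,\tilde g)$, with the strong$^*$ topology in the last two coordinates. Then $X$ is separable and metrizable, and the graph is open because the norm is strongly lower semicontinuous.

\begin{claim}
There is no uncountable clique.
\end{claim}

\begin{proof}
Suppose that $\cH$ is one. For each $s$, choose $(y,h)\in\cH$ such that $y$ extends $s$ and let $T_s=h_{|s|}$. If there is no such point, let $T_s=1$. Let $T$ be the unitary $\bigoplus_sT_s$. By (a), every $(x,g)\in\cH$ satisfies $\norm{T_{x\rs l}-g_l}<2^{-l}$ for all $l$. Hence $TV_x\sim V_xg$.

For $\alpha=(x,g)\in\cH$, the isometries $A_\alpha=\tilde V_x$ and $B_\alpha=\tilde T^*\tilde V_x\tilde g$ therefore have a compact difference $k_\alpha=B_\alpha-A_\alpha$. For $\alpha,\beta\in\cH$, the operator in (b) is
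\[
B_\alpha^*B_\beta-A_\alpha^*A_\beta=k_\alpha^*B_\beta+A_\alpha^*k_\beta .
\]
This expression vanishes when $\beta=\alpha$. Subtracting its value there, we get
\[
\norm{B_\alpha^*B_\beta-A_\alpha^*A_\beta}\le2\norm{k_\alpha-k_\beta}+\norm{k_\alpha^*B_\alpha-k_\beta^*B_\beta}.
\]
Since $\cK(H)\times\cK(H)$ is separable, the right-hand side is less than $\eps$ for some $\alpha\ne\beta$. This contradicts (b).
\end{proof}

By OCA, $X$ is a union of independent sets $X_n$. Enumerate as $\{Y_l\}_{l\in\N}$ the sets
\[
Y(n,O)=\{(y,h)\in X_n:\tilde V_y\in O\},
\]
where $n\in\N$ and $O$ ranges over a countable base for the strong topology of $\cB(H)_1$. We define a branch $x\in\N^\N$ recursively. Suppose that $x\rs l$ is given. As the pseudometric $d_l$ is totally bounded, the set $\{(y,h)\in Y_l:y\rs l=x\rs l\}$ has a finite subset $Z_l$ which is $2^{-l-1}$-dense in it for $d_l$, measured in the second coordinate. Choose $x(l)$ different from $y(l)$ for all $(y,h)\in Z_l$.

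Let $G_n=\{g:(x,g)\in X_n\}$. These sets cover $G$.

\begin{claim}\label{continuity}
For every $n$ and every unit vector $\xi\in H$ there is $l$ such that $\norm{(\tilde g-\tilde g')\xi}\le4\eps$ whenever $g,g'\in G_n$ and $d_l(g,g')<2^{-l-1}$.
\end{claim}

\begin{proof}
Choose a basic neighborhood $O$ of $\tilde V_x$ such that $\norm{(b-\tilde V_x)\xi}\le\eps$ for all $b\in O$, and choose $l$ with $Y_l=Y(n,O)$. Let $g,g'$ be as in the statement. Since $(x,g)\in Y_l$, there is $(y,h)\in Z_l$ with $d_l(g,h)\le2^{-l-1}$. We have $\Delta(x,y)=l$, so both $(x,g)$ and $(x,g')$ satisfy (a) with $(y,h)$. All three points lie in $X_n$, so (b) fails in both cases. With $C=\tilde V_x^*\tilde V_y$, this says that
\[
\norm{C\tilde h-\tilde gC}\le\eps\quad\text{and}\quad\norm{C\tilde h-\tilde g'C}\le\eps .
\]
Thus $\norm{(\tilde g-\tilde g')C}\le2\eps$. Finally, $\norm{C\xi-\xi}\le\eps$ because $\tilde V_y\in O$.
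\end{proof}

Now give $\cB(H)_1$ the weak topology, in which it is compact and metrizable. Let $R_n$ be the closure of $\{(g,\tilde g):g\in G_n\}$ in $G\times\cB(H)_1$. If $g\in G_n$ and $(g,b)\in R_n$, then $\norm{b-\tilde g}\le4\eps$, by Claim \ref{continuity} and the weak lower semicontinuity of the norm of $H$. The compact set $R_n$ has a Borel section $\theta_n$ over its projection to $G$: embed $\cB(H)_1$ in $[0,1]^\N$ and take the lexicographically least point of each fiber. Extend $\theta_n$ by $0$ to the rest of $G$.
\end{proof}

\begin{theorem}\label{local}
Under OCA, every unital endomorphism $\phi$ of $\cQ(H)$ is locally measurable.
\end{theorem}

\begin{proof}
Fix $E\in\Part$ and $\eps>0$, and let $G=G[E]$. Take $F\in\Part$ with $|F_l|=(l+1)|E_l|$, and identify $P_{F_l}H$ with the sum of copies of $H_l$ indexed by $0,\dots,l$. Define a continuous map $J:G^\N\to G[F]$ by letting the $l$-th block of $J(\gamma_0,\gamma_1,\dots)$ be $\bigoplus_{n\le l}(\gamma_n)_l$. Let $S_n$ map $H_l$ onto its $n$-th copy for $l\ge n$, and vanish on $H_l$ for $l<n$. Then $S_n^*J(\vec\gamma)S_n\sim\gamma_n$.

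Apply Lemma \ref{countable} to $F$ and $\eps/4$, and put $\Theta_n(\vec\gamma)=\tilde S_n^*\,\theta_n(J(\vec\gamma))\,\tilde S_n$. The maps $\Theta_n:G^\N\to\cB(H)_1$ are Borel, and
\begin{equation}\label{eq:guess}
\text{for every $\vec\gamma\in G^\N$ there is $n$ with }\enorm{\Theta_n(\vec\gamma)-\tilde\gamma_n}\le\eps .
\end{equation}

Suppose that $\phi$ has no $\eps$-lift on a subset of $G$ of positive measure. Let $\nu$ be the Haar measure of $G^\N$. Starting from $C_0=G^\N$, we construct $\gamma_n\in G$ and compact sets $C_n\subseteq G^\N$ of positive measure such that, for all $y\in C_{n+1}$,
\begin{equation}\label{eq:diag}
(\gamma_n,y)\in C_n\quad\text{and}\quad\enorm{\Theta_n(\gamma_0,\dots,\gamma_n,y)-\tilde\gamma_n}>\eps .
\end{equation}
Given $C_n$ and $\gamma_0,\dots,\gamma_{n-1}$, write $C_n^g=\{y:(g,y)\in C_n\}$. By Fubini's theorem, the Borel set $A=\{g\in G:\nu(C_n^g)>0\}$ has positive measure, and
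\[
\theta(g)=\frac1{\nu(C_n^g)}\int_{C_n^g}\Theta_n(\gamma_0,\dots,\gamma_{n-1},g,y)\,d\nu(y)
\]
defines a Borel map from $A$ to $\cB(H)_1$. It is not an $\eps$-lift, so $\enorm{\theta(\gamma_n)-\tilde\gamma_n}>\eps$ for some $\gamma_n\in A$. By Lemma \ref{average}, the Borel set of all $y$ satisfying \eqref{eq:diag} has positive measure. Let $C_{n+1}$ be a compact subset of it of positive measure.

For every $k\ge n$, some element of $C_n$ begins with $(\gamma_n,\dots,\gamma_k)$. As $C_n$ is closed, $(\gamma_n,\gamma_{n+1},\dots)\in C_n$. So for each $n$ we may take $y=(\gamma_{n+1},\gamma_{n+2},\dots)$ in \eqref{eq:diag}, which contradicts \eqref{eq:guess}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
The zero endomorphism is trivial. If $\phi\ne0$, lift $\phi(1)$ to a projection $p$ of infinite rank, with $p=1$ if $\phi$ is unital. Then $\phi$ is a unital $*$-homomorphism into $\cQ(pH)\cong\cQ(H)$. Theorems \ref{local} and \ref{global} give $m\ge1$ and an essential unitary $W:pH\to H\otimes\C^m$ which conjugates $\phi$ to the map induced by $\Phi_m(a)=a\otimes1_m$. Identify $(H\otimes\C^m)\oplus(1-p)H$ with $H$. Then $v=q(W\oplus1)$ is a unitary in $\cQ(H)$, and $\mathrm{Ad}(v)\circ\phi$ lifts to the strongly continuous endomorphism $a\mapsto\Phi_m(a)\oplus0$.
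\end{proof}

\section{Classification and Closure Properties}\label{S5}

The following deductions are those of \cite[\S5]{vac}.

\begin{proof}[Proof of Theorem \ref{class}]
We have shown that a nonzero $\phi$ is unitarily equivalent to the endomorphism induced by $\Phi_m$ if it is unital, and otherwise to the one induced by $\Phi_m\oplus0$, with $0$ acting on an infinite-dimensional space. The unitary equivalence class of $\phi(1)$ tells these two cases and the zero map apart. The index of $\phi(q(S))+1-\phi(1)$ is $-m$. So the two invariants determine $\phi$ up to unitary equivalence, and they are clearly preserved by it. Every $m\ge1$ occurs, and $\Phi_m\oplus\Phi_n$ and $\Phi_m\circ\Phi_n$ are unitarily equivalent to $\Phi_{m+n}$ and $\Phi_{mn}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Suppose that a \cstar-tensor product of $\cQ(H)$ and $B$ embeds into $\cQ(H)$. Passing to a corner, we may assume that the embedding is unital. On the first factor it is then equivalent to $a\mapsto a\otimes1_m\in M_m(\cQ(H))$. The center of $\cQ(H)$ is $\C$, so the relative commutant of the range of this map is $M_m(\C)$. This commutant contains a copy of $B$, which is impossible.

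In particular $\cQ(H)\otimes M_{2^\infty}$ does not embed into $\cQ(H)$. Both of its factors do embed, and it is the inductive limit of the algebras $M_{2^n}(\cQ(H))\cong\cQ(H)$.
\end{proof}

Under OCA, the same description shows that all automorphisms of $\cQ(H)$ are inner: an automorphism is unital and surjective, which forces $m=1$.

\begin{thebibliography}{99}

\bibitem{aft} V. Alekseev, I. Farah and A. Thom, \emph{Ulam stability for classes of nuclear \cstar-algebras}, arXiv:2606.03757.

\bibitem{bdf} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of \cstar-algebras and $K$-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem{dfv} B. De Bondt, I. Farah and A. Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{dot} M. De Chiffre, N. Ozawa and A. Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika \textbf{65} (2019), 98--118.

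\bibitem{analy} I. Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000), no. 702.

\bibitem{inner} I. Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{book} I. Farah, \emph{Combinatorial set theory of \cstar-algebras}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem{biba} I. Farah, \emph{Biba's trick, with applications}, arXiv:2412.09716.

\bibitem{fremlin} D. H. Fremlin, \emph{Notes on Farah P99}, unpublished notes, University of Essex.

\bibitem{gh} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017), 1784--1817.

\bibitem{jp} B. E. Johnson and S. K. Parrott, \emph{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

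\bibitem{kazhdan} D. Kazhdan, \emph{On $\eps$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{outer} N. C. Phillips and N. Weaver, \emph{The Calkin algebra has outer automorphisms}, Duke Math. J. \textbf{139} (2007), 185--202.

\bibitem{parti} S. Todorcevic, \emph{Partition problems in topology}, Contemp. Math. \textbf{84}, Amer. Math. Soc., 1989.

\bibitem{vac} A. Vaccaro, \emph{Trivial endomorphisms of the Calkin algebra}, Israel J. Math. \textbf{247} (2022), 873--903; arXiv:1910.07230.

\bibitem{veloca} B. Veli\v ckovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\end{thebibliography}

\end{document}
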